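\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate,fullpage}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Th}{Th}

\begin{document}
\title{Weakly functorial big Cohen-Macaulay algebras with prescribed target}
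\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen the weak functoriality of big Cohen-Macaulay algebras by controlling the algebra over the target. If $Q$ is a height one prime of a complete local domain $R$ of any characteristic and $R/Q$ is regular, then $R\to R/Q$ itself factors through a balanced big Cohen-Macaulay $R$-algebra. In equal characteristic zero the same holds for every local map from an $(S_2)$ complete local domain to a complete regular local ring. In mixed and positive characteristic it fails in every height at least two. For singular targets we construct compatible big Cohen-Macaulay algebras that are polynomial rings, or retracts of polynomial rings, over explicit loci. This gives a multiplicative form of the vanishing theorem for maps of Tor.
\end{abstract}
\maketitle

\section{Introduction and Preliminaries}

An algebra $B$ over a local ring $(R,\m)$ is a {\it big Cohen-Macaulay algebra} if $\m B\neq B$ and all systems of parameters of $R$ are regular sequences on $B$ (so for us these algebras are always balanced). By a {\it Cohen-Macaulay square} for a local map $R\to S$ we mean a commutative diagram of rings
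\[\xymatrix{
R \ar[r] \ar[d] & S \ar[d] \\
B \ar[r] & C
}\]
in which $B$ and $C$ are big Cohen-Macaulay algebras for $R$ and $S$. Their existence is known as weak functoriality, and it was established in general in \cite{And20}.

\begin{theorem}[Andr\'e]
\label{theorem--Andre}
Every local homomorphism of complete local domains has a Cohen-Macaulay square.
\end{theorem}

For rings containing a field this is due to Hochster and Huneke \cite{HH92,HH95}. Heitmann and Ma \cite[Theorem 3.1]{HM} proved it for $R\to R/Q$, where $Q$ has height one, both rings have mixed characteristic and the residue field is algebraically closed. They deduced the vanishing conjecture for maps of Tor from the case where $R/Q$ is regular. Bhatt \cite{Bha20} later showed that in residue characteristic $p$ one can use the $p$-adic completions of the absolute integral closures $R^+$ and $S^+$. It is also known that $B$ can be given in advance in characteristic $p$ \cite{Die}, and in mixed characteristic when it is a perfectoid $R^+$-algebra \cite{And20,MSTWW}.

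All of these constructions enlarge $S$ enormously, even when $S$ is regular and hence already a big Cohen-Macaulay algebra over itself. In this paper we study when that can be avoided. The strongest possible conclusion is $C=S$, since then {\it every} big Cohen-Macaulay $S$-algebra can be prescribed as $C$.

Throughout, $(R,\m)$ and $(S,\n)$ are excellent local domains admitting dualizing complexes, for example complete local domains. The {\it defect} of a local map $R\to S$ is
\[\delta=\max\{\hgt(P\cap R)-\hgt P \mid P\in\Spec S\};\]
for $S=R/Q$ it equals $\hgt Q$. An $S$-algebra $C$ is {\it polynomial at $P$} if $C_P=C\otimes_SS_P$ is a polynomial ring over $S_P$ in a possibly infinite set of variables. It is a {\it polynomial retract at $P$} if $C_P$ is an $S_P$-algebra retract of such a ring. We use the term {\it alteration-rational} for the characteristic-free version of rational singularities recalled in \S\ref{subsection--alterations}; regular rings have this property.

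\begin{theorem}[=Theorem \ref{theorem--main}]
\label{theorem--intro main}
Let $R\to S$ be a local homomorphism with kernel $Q$ and defect $\delta$. Let $V\subseteq\Spec S$ be one of the following sets:
\begin{enumerate}[\rm(a)]
\item the primes $P$ such that $S_P$ and $R_{P\cap R}$ are Cohen-Macaulay;
\item if $\delta\leq1$, the primes $P$ such that $S_P$ is alteration-rational;
\item if $R_Q$ satisfies $(S_2)$, the primes $P$ such that $S_P$ is regular and contains $\QQ$;
\item if $R_Q$ is regular, the primes $P$ such that $S_P$ is alteration-rational and contains $\QQ$.
\end{enumerate}
Then there is a Cohen-Macaulay square in which $B$ is polynomial at every point of the Cohen-Macaulay locus of $R$, and $C$ is a polynomial retract at every point of $V$. In {\rm(a)} and {\rm(b)}, $C$ is even polynomial at these points. If $\n\in V$, one can take $C=S$.
\end{theorem}

Case (a) puts no condition on the map, so it refines Theorem \ref{theorem--Andre}. Case (b) contains the theorem of Heitmann and Ma, and for regular $R/Q$ it gives a factorization $R\to B\to R/Q$. The assertion on $B$ is an analog of \v{C}esnavi\v{c}ius's Macaulayfication \cite{Ces}, which does not change the Cohen-Macaulay locus.

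The vanishing theorem for maps of Tor concerns $R\to S$ only as a map of modules over a regular subring of $R$. We obtain a statement about rings.

\begin{theorem}[=Theorem \ref{theorem--Tor}]
Let $A\to R\to S$ be local maps, where $A$ is regular and $R$ is a module-finite extension of $A$, and let $Q=\ker(R\to S)$. Suppose that either $S$ is alteration-rational and has flat dimension at most one over $A$, or $S$ is a regular $\QQ$-algebra and $R_Q$ satisfies $(S_2)$. Then the ring map $R\to S$ factors through a faithfully flat $A$-algebra.
\end{theorem}

For regular targets of equal characteristic zero we get an exact criterion.

\begin{corollary}[=Corollary \ref{corollary--S2}]
\label{corollary--intro S2}
If $S$ is a regular $\QQ$-algebra, then a local map $R\to S$ factors through a big Cohen-Macaulay $R$-algebra if and only if it extends to the $(S_2)$-ification of $R$.
\end{corollary}

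One would like to remove the restriction on the characteristic here, or to allow rational singularities in place of regular rings. Neither is possible, and the set $V$ in (b) cannot be enlarged.

\begin{theorem}[=Propositions \ref{proposition--Rees}, \ref{proposition--wild} and \ref{proposition--Enriques}]\leavevmode
\begin{enumerate}[\rm(1)]
\item If $S_P$ is not alteration-rational, then $S=R/Q$ for some $R$ and some height one prime $Q$ such that no Cohen-Macaulay square has $C_P$ faithfully flat over $S_P$.
\item For every $h\geq2$, in every mixed or positive characteristic, there is a complete normal domain $R$ with a prime $Q$ of height $h$ such that $R/Q$ is a DVR and $R\to R/Q$ factors through no big Cohen-Macaulay $R$-algebra.
\item There is a surjection $R\to S$ of normal local $\CC$-algebras, with $S$ a rational singularity, that factors through no big Cohen-Macaulay $R$-algebra.
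\end{enumerate}
\end{theorem}

\begin{remark}
We do not know whether (c) holds for klt singularities, which lie between regular and rational ones. We also do not claim that a single square works for the union of the four sets in Theorem \ref{theorem--intro main}.
\end{remark}

Cases (a) and (b) rest on a variant of Hochster's algebra modifications (see \cite{HH95}) and on a fibre product. For (c) and (d) we start from Roberts's observation that a resolution of singularities gives a Cohen-Macaulay complex \cite{Rob}, which is represented by a commutative dg algebra \cite{IMSW}. We glue the resolution to itself in codimension one so that its fibre over $Q$ becomes connected. Koll\'ar's torsion-freeness theorem \cite{Kol,Mur} and Sullivan's method of adjoining variables \cite{Sul} then turn connectedness into the required retraction.

Section 2 constructs these dg algebras and a first Cohen-Macaulay square. Section 3 contains the proof of Theorem \ref{theorem--intro main}. The applications are in Section 4 and the counterexamples in Section 5.

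\subsection{Depth}
\label{subsection--depth}
Complexes are indexed cohomologically and are bounded below. For a complex $M$ over $R$ and a prime $P$, $\depth M_P$ is the least $i$ with $H^i_P(M_P)\neq0$, or equivalently with $\Ext^i_R(R/P,M)_P\neq0$. We call $M$ {\it weakly Cohen-Macaulay} if $\depth M_P\geq\hgt P$ for all $P$. This is equivalent to $H^i_I(M)=0$ for all proper ideals $I$ and all $i<\hgt I$, and also to the same vanishing of $\Ext^i_R(R/I,M)$ \cite[\S2]{FI}. The condition is stable under extensions, the shift $[-1]$, and direct sums and filtered colimits with a common lower bound.

An $R$-algebra $B$ is big Cohen-Macaulay exactly when it is weakly Cohen-Macaulay and $\m B\neq B$ \cite[Corollary 2.8]{Bha20}, \cite[\S2]{BMP}. If $R\to S$ has defect $\delta$, then $\hgt IS\geq\hgt I-\delta$ for every proper ideal $I$ of $R$. Therefore
\begin{equation}
\label{equation--defect}
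M\text{ weakly Cohen-Macaulay over }S\ \Longrightarrow\ M[-\delta]\text{ weakly Cohen-Macaulay over }R.
\end{equation}

\subsection{Alterations}
\label{subsection--alterations}
An {\it alteration} is a projective, surjective, generically finite map of integral schemes. We call $S$ {\it alteration-rational} if it is Cohen-Macaulay and
\[H^{\dim S}_\n(S)\to H^{\dim S}_\n(\RG(Y,O_Y))\]
is injective for every alteration $Y\to\Spec S$. By duality, the injectivity means that the trace $\Gamma(Y,\omega_Y)\to\omega_S$ is surjective. Alterations of $\Spec S_P$ extend to $\Spec S$, so the property passes to localizations. Regular rings are alteration-rational, because $S\to\RG(Y,O_Y)$ splits for them \cite[Theorem 1.2]{Bha18}. The notion agrees with rational singularities for $\QQ$-algebras \cite{Kov,Mur}, and with $F$-rationality for $F$-finite rings \cite{BST}.

We will use the following two results. Hats denote $p$-adic completion, and $Y^+$ is the normalization of an integral scheme $Y$ in an algebraic closure of its function field.

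\begin{theorem}[Hochster--Huneke, Bhatt]
\label{theorem--Bhatt}
Suppose $R$ has residue characteristic $p>0$.
\begin{enumerate}[\rm(1)]
\item $\widehat{R^+}$ is a big Cohen-Macaulay $R$-algebra.
\item If $p\neq0$ in $R$ and $Y\to\Spec R$ is an alteration, then $R^+/p\cong\RG(Y^+,O_{Y^+}/p)$.
\end{enumerate}
\end{theorem}

For (1) see \cite{HH92}, \cite[Theorem 1.1]{Bha20} and \cite[\S2]{BMP}. Part (2) is \cite[Theorem 3.1]{Bha20} after passing to the limit over the finite covers of $Y$.

\begin{theorem}[Koll\'ar, Murayama]
\label{theorem--Kollar}
Let $\Lambda$ be a Noetherian domain that contains $\QQ$ and has a dualizing complex. If $W\to\Spec\Lambda$ is proper and surjective with $W$ regular and integral, then $H^i(W,\omega_W)$ is a torsion-free $\Lambda$-module for all $i$.
\end{theorem}

This is \cite[Theorem B(ii)]{Mur}, applied to the trivial line bundle and the divisor of a nonzero element of $\Lambda$.

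\subsection{Commutative dg algebras}
A {\it dg algebra} will mean a graded-commutative differential graded $\QQ$-algebra in degrees $\geq0$, with differential of degree $1$. It is {\it discrete} if its cohomology lies in degree $0$. We write $E[u,du]=E\otimes\QQ[u,du]$ with $u$ in degree $0$. Evaluation at $u=0$ and at $u=1$ gives two quasi-isomorphisms $E[u,du]\to E$.

A {\it semifree extension} $E'=E[x_\alpha]$ is free as a graded-commutative $E$-algebra on a well-ordered set of variables of degrees $\geq0$, with $dx_\alpha\in E[x_\beta\mid\beta<\alpha]$. We compare two monomials at the largest variable where their exponents differ. This is a well-ordering, and the differential of a monomial is an $E$-linear combination of smaller monomials. Similarly, a complex of free modules is {\it semifree} if it has a well-ordered homogeneous basis such that $d$ sends each basis element into the span of the earlier ones. Maps from a semifree complex in the derived category are represented by chain maps.

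\begin{lemma}
\label{lemma--semifree}
Let $E$ be a dg algebra.
\begin{enumerate}[\rm(1)]
\item A map from $E$ to a discrete dg algebra $D$ extends to every semifree extension of $E$.
\item $E$ has a discrete semifree extension $E'$. Given $E\to D$ as in {\rm(1)}, one can choose $E'$ and the extension $E'\to D$ so that $H^0(E')\to H^0(D)$ is surjective.
\item If $E$ is a weakly Cohen-Macaulay dg algebra over $R$ and $E'$ is any semifree extension, then $E'$ and $E'/E$ are weakly Cohen-Macaulay.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), extend one variable at a time: the image of $dx_\alpha$ is a cocycle of positive degree in $D$, hence a coboundary. For (2), adjoin a variable $x$ with $dx=z$ for each homogeneous cocycle $z$ of positive degree, repeat countably many times, and take the union. Surjectivity is then arranged by adjoining closed variables of degree $0$. For (3), the monomials give a well-ordered filtration of $E'$ that starts with $E$ and has successive quotients of the form $E[-j]$ with $j\geq0$.
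\end{proof}

\section{Weakly functorial construction of dg algebras}

\noindent\textbf{Notation}: In this section $R\to S$ is a local map with kernel $Q$, and $K$ is the fraction field of $S$. Let $W$ be an integral scheme, projective over $R$ or $S$, whose function field has characteristic zero. A {\it resolution} of $W$ will mean a blowup $W'\to W$ such that $W'\otimes\QQ$ is regular, and which is an isomorphism over the regular locus of $W\otimes\QQ$. It exists by \cite{Tem}: resolve $W\otimes\QQ$ by a blowup and take the closure of the center.

For a scheme $W$, let $G^\bullet(W)$ be the global sections of the cosimplicial Godement resolution of $O_W$. This is a cosimplicial ring, functorial in $W$, that computes $\RG(W,O_W)$. The Thom--Sullivan functor $\Th$ sends a cosimplicial commutative algebra over a $\QQ$-algebra $\Lambda$ to a dg algebra over $\Lambda$ that is naturally quasi-isomorphic to the associated complex \cite[\S\S2--3]{Nav}. We put
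\[\cA(W)=\Th(G^\bullet(W)\otimes\QQ)\simeq\RG(W,O_W)\otimes\QQ.\]

A {\it graph} $Y_\bullet$ over a ring is a pair of maps $s,t\colon Y_1\to Y_0$ of projective schemes over that ring. We attach to it the dg algebra
\[\cA(Y_\bullet)=\{(a,w)\in\cA(Y_0)\times\cA(Y_1)[u,du]\ \mid\ w|_{u=0}=s^*a,\ w|_{u=1}=t^*a\}.\]
It is functorial in the graph and fits into an exact triangle
\begin{equation}
\label{equation--graph}
\cA(Y_\bullet)\to\cA(Y_0)\xrightarrow{s^*-t^*}\cA(Y_1)\xrightarrow{+1}.
\end{equation}
A graph over an algebraically closed field is {\it connected} if the coequalizer of $\pi_0(Y_1)\rightrightarrows\pi_0(Y_0)$ is a single point.

\begin{lemma}
\label{lemma--depth of regular schemes}
Let $\Lambda\supseteq\QQ$ be a local domain with a dualizing complex $\omega^\bullet$, shifted so that it lies in degree $0$ at the generic point. Let $W\to\Spec\Lambda$ be projective and surjective, with $W$ regular and integral. Then $\Ext^i_\Lambda(\RG(W,O_W),\omega^\bullet)$ is torsion-free for all $i$ and is zero for $i>0$. In particular $\RG(W,O_W)$ is weakly Cohen-Macaulay.
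\end{lemma}
\begin{proof}
By Grothendieck duality this module is $H^{i+r}(W,\omega_W)$, where $r$ is the dimension of the generic fibre. It is torsion-free by Theorem \ref{theorem--Kollar}, and it is generically zero for $i>0$. The last assertion follows by local duality at each prime.
\end{proof}

\begin{lemma}
\label{lemma--connected graph}
Let $\Lambda\supseteq\QQ$ be an excellent regular local ring with fraction field $K$. Let $Z_\bullet$ be a graph over $\Lambda$ such that $Z_0$ and $Z_1$ are regular, all their components dominate $\Spec\Lambda$, and $Z_{\bullet,\overline K}$ is connected. Then $\cone(\Lambda\to\cA(Z_\bullet))$ is quasi-isomorphic to a bounded complex of finite free modules in degrees $\geq1$.
\end{lemma}
\begin{proof}
Write $(-)^\vee=\mathbf{R}\Hom_\Lambda(-,\Lambda)$. For a regular projective $\Lambda$-scheme $W$ whose components dominate $\Spec\Lambda$, put $h(W)=H^0(\RG(W,O_W)^\vee)$ and $K_W=H^0(W_K,O)$. Then $h$ is covariant, and Lemma \ref{lemma--depth of regular schemes} identifies $h(W)$ with a $\Lambda$-submodule of full rank in $\Hom_K(K_W,K)$. The main point is to prove that
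\begin{equation}
\label{equation--h exact}
h(Z_1)\xrightarrow{s_*-t_*}h(Z_0)\to\Lambda\to0
\end{equation}
is exact.

First, if $g\colon W'\to W$ is a surjection of integral schemes of this kind, then $h(W')\to h(W)$ is surjective, because $O_W\to\mathbf{R}g_*O_{W'}$ splits. To see the splitting, choose an integral closed subscheme $X\subseteq W'$ that is generically finite of degree $e>0$ over $W$. Then $\mathbf{R}g_*O_X$ is a perfect complex of rank $e$ acting on itself by multiplication, and the trace divided by $e$ is a retraction onto $O_W$.

Next let $W,W'$ be integral and let $\iota\colon K_W\to K_{W'}$ be any $K$-embedding. The variety $W_K\times_{K_W}W'_K$ is smooth and geometrically connected over $K_{W'}$. Let $W''$ be a resolution of its closure in $W\times_\Lambda W'$. It surjects onto $W$ and $W'$, and $K_{W''}=K_{W'}$. By the previous paragraph $h(W'')=h(W')$, and composition with $\iota$ maps $h(W')$ onto $h(W)$.

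Choose a finite Galois extension $L/K$, with group $G$, that splits the \'etale algebras $K_{Z_0}$ and $K_{Z_1}$. Let $h_L\subseteq\Hom_K(L,K)$ be the value of $h$ on a resolution of the normalization of $\Lambda$ in $L$. By what we just proved, $h_L$ is stable under $G$. For $W=Z_1$, $Z_0$ or $\Spec\Lambda$, let $\pi(W)$ be the set of $K$-algebra maps $K_W\to L$, which is the set of geometric components of $W_K$. We get a surjection from the coinvariants
\[(h_L\otimes_\QQ\QQ[\pi(W)])_G\to h(W),\qquad \xi\otimes\iota\mapsto\xi\circ\iota,\]
which is natural in $W$. The source is a direct summand of a torsion-free module. Both sides have rank $|\pi(W)|$, since $h_L\otimes K$ is the regular representation of $G$. So this map is an isomorphism. Connectedness says that $\QQ[\pi(Z_1)]\to\QQ[\pi(Z_0)]\to\QQ\to0$ is exact, and the exactness of (\ref{equation--h exact}) follows.

By (\ref{equation--graph}) and Lemma \ref{lemma--depth of regular schemes}, the perfect complex $\cA(Z_\bullet)^\vee$ has cohomology in degrees $\leq0$, and by (\ref{equation--h exact}) its $H^0$ maps isomorphically to $\Lambda$. Hence the dual of $\cone(\Lambda\to\cA(Z_\bullet))$ has a finite free resolution in degrees $\leq-1$. Dualizing this resolution proves the lemma.
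\end{proof}

We now build the graphs. The use of connectedness in codimension one is in the spirit of \cite{HH94}.

\begin{lemma}
\label{lemma--graphs}
Suppose $K$ has characteristic zero. There are graphs $Y_\bullet$ over $R$ and $Z_\bullet$ over $S$, and a morphism $Z_\bullet\to Y_\bullet$ over $R$, with the following properties, where $E=\cA(Y_\bullet)$ and $F=\cA(Z_\bullet)$.
\begin{enumerate}[\rm(1)]
\item $Y_0$ is a resolution of $\Spec R$, and $Z_0\to\Spec S$ is surjective.
\item $E$ is weakly Cohen-Macaulay over $R$, and $F$ is weakly Cohen-Macaulay over $S$.
\item In cases {\rm(c)} and {\rm(d)} of Theorem \ref{theorem--intro main}, for each $P\in V$, $\cone(S_P\to F_P)$ is quasi-isomorphic to a bounded complex of finite free modules in degrees $\geq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Y_0$ be a resolution of $\Spec R$. Consider the reduced irreducible components of $Y_0\times_RY_0$ whose function field has characteristic zero and whose image in $\Spec R$ has codimension at most one; the diagonal is among them. Let $Y_1$ be the disjoint union of resolutions of these components, with $s,t$ the two projections. Let $Z_0$ be the disjoint union of resolutions of the reduced irreducible components of $Y_{0,S}$ that dominate $\Spec S$. Let $Z_1$ be obtained in the same way from
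\[Z_0\times_{Y_{0,S},\,s}Y_{1,S}\times_{t,\,Y_{0,S}}Z_0.\]
This defines $Z_\bullet\to Y_\bullet$, and (1) holds.

A complex of $\QQ$-vector spaces has infinite depth at primes of positive residue characteristic. At the other primes Lemma \ref{lemma--depth of regular schemes} applies. Thus $\cA(Y_0)$ is weakly Cohen-Macaulay over $R$, and $\cA(Z_0)$, $\cA(Z_1)$ are weakly Cohen-Macaulay over $S$. If $W$ is a component of $Y_1$ with image $\Spec R/\p$, then $\cA(W)$ is weakly Cohen-Macaulay over $R/\p$. Since $\hgt\p\leq1$, (\ref{equation--defect}) shows that $\cA(Y_1)[-1]$ is weakly Cohen-Macaulay over $R$. Now (2) follows from (\ref{equation--graph}).

In case (d) the fibres of $Y_0$ and $Y_1$ over $Q$ both equal $\Spec\kappa(Q)$, so $Z_0$ and $Z_1$ are birational to $\Spec S$. Let $P\in V$. By Lemma \ref{lemma--depth of regular schemes} the Grothendieck dual of $S_P\to\cA(Z_i)_P$ is the trace $\Gamma(Z_i,\omega)_P\to\omega_{S_P}$, and it is injective. It is surjective because $S_P$ is alteration-rational. So $\cA(Z_i)_P\simeq S_P$ for $i=0,1$, and the cone in (3) is $S_P[-1]$.

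In case (c), by Lemma \ref{lemma--connected graph} we only need to show that $Z_{\bullet,\overline K}$ is connected. We first treat $Y_\bullet$. Let $R'$ be the strict henselization of $R_Q$. It is reduced, satisfies $(S_2)$, and has algebraically closed residue field. The scheme $Y_{0,R'}$ is regular and birational to $\Spec R'$. It is therefore a disjoint union of integral schemes $Y^{(j)}$, one surjecting onto each irreducible component $X^{(j)}$ of $\Spec R'$. Each $Y^{(j)}$ is proper over a henselian local ring, so its closed fibre is connected.

Suppose $X^{(j)}$ and $X^{(k)}$ share a prime of height one. Above it there is a point of $Y^{(j)}\times_{R'}Y^{(k)}$. Its image in $Y_0\times_RY_0$ lies over a height one prime of $R$, hence on one of the components used to define $Y_1$. So the point lifts to $Y_{1,R'}$. By properness the lift specializes to a point of the closed fibre, which $s$ and $t$ send to $Y^{(j)}$ and $Y^{(k)}$. By Hartshorne's connectedness theorem \cite{Har}, any two components of the spectrum of an $(S_2)$ local ring are joined by a chain in which consecutive members share a height one prime. Hence the closed fibre of $Y_{\bullet,R'}$ is connected, and so is $Y_{\bullet,\overline K}$.

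Finally, suppose $Z_{0,\overline K}=U_1\sqcup U_2$ with $U_1,U_2$ closed and nonempty, and that no point of $Z_{1,\overline K}$ has one end in each. On $\overline K$-points, $Z_0$ surjects onto $Y_0$ and $Z_1$ surjects onto the fibre product displayed above. So the images of $U_1$ and $U_2$ are closed sets covering $Y_{0,\overline K}$, and no point of $Y_{1,\overline K}$ has one end in each. They are disjoint because $Y_{1,\overline K}$ contains the diagonal. This contradicts the connectedness of $Y_{\bullet,\overline K}$.
\end{proof}

The last lemma of this section turns $E\to F$ into a map of rings. In mixed characteristic we glue the result to Bhatt's algebras along $p$.

\begin{lemma}
\label{lemma--first square}
In any characteristic, $R\to S$ has a Cohen-Macaulay square $B_0\to C_0$ such that:
\begin{enumerate}[\rm(1)]
\item if $S_P$ is alteration-rational of dimension $h$, then $H^h_P(S_P)\to H^h_P((C_0)_P)$ is injective;
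\item if $K$ has characteristic zero, then $C_0\otimes\QQ\cong H^0(F')$ for a discrete semifree extension $F'$ of the dg algebra $F$ of Lemma \ref{lemma--graphs}.
\end{enumerate}
\end{lemma}
\begin{proof}
Any map $X\to Y$ of integral schemes lifts to $X^+\to Y^+$. Indeed, an integral closed subscheme of $Y^+\times_YX^+$ that dominates $X^+$ is integral over $X^+$, hence isomorphic to it. If $K$ has characteristic $p$, we can therefore take $\widehat{R^+}\to S^+$, by Theorem \ref{theorem--Bhatt}. Here (1) holds because $S^+$ is a filtered union of finite extension domains.

From now on $K$ has characteristic zero. Let $X\subseteq Z_0$ be the closure of a closed point of the generic fibre. It is an alteration of $\Spec S$.

Suppose first that the residue characteristic is zero. Choose discrete semifree extensions $E'$ of $E$ and $F'$ of $F\otimes_EE'$. Then $F'$ is semifree over $F$. Put $B_0=H^0(E')$ and $C_0=H^0(F')$; they are weakly Cohen-Macaulay by Lemma \ref{lemma--semifree}(3). Let $\kappa$ be the residue field of a point of $Z_0$ over $\n$. The map $F\to\cA(\Spec\kappa)=\kappa$ extends to $F'$ by Lemma \ref{lemma--semifree}(1). Hence $\n C_0\neq C_0$, and then $\m B_0\neq B_0$.

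Suppose next that the residue characteristic is $p$. Lift $X\to Y_0$ to $X^+\to Y_0^+$, and put
\[D_R=\Th\big(\widehat{G^\bullet(Y_0^+)}[1/p]\big),\qquad D_S=\Th\big(\widehat{G^\bullet(X^+)}[1/p]\big),\]
with completion taken termwise. The terms are $p$-torsion-free, so this computes the derived completion. By Theorem \ref{theorem--Bhatt}(2), $D_R$ and $D_S$ are discrete, with $H^0$ equal to $\widehat{R^+}[1/p]$ and $\widehat{S^+}[1/p]$. Functoriality gives a commutative diagram of dg algebras
\[\xymatrix{
E \ar[r] \ar[d] & \cA(Y_0) \ar[r] \ar[d] & D_R \ar[d] \\
F \ar[r] & \cA(X) \ar[r] & D_S.
}\]
By Lemma \ref{lemma--semifree}(2), factor $E\to D_R$ through a discrete semifree extension $E'$, and then factor $F\otimes_EE'\to D_S$ through a discrete semifree extension $F'$, in both cases surjectively on $H^0$. We obtain a map
\[B_0:=H^0(E')\times_{\widehat{R^+}[1/p]}\widehat{R^+}\ \longrightarrow\ C_0:=H^0(F')\times_{\widehat{S^+}[1/p]}\widehat{S^+}.\]
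We have $C_0[1/p]=H^0(F')$, so $C_0$ has the required depth at primes not containing $p$, by Lemma \ref{lemma--semifree}(3). The map $C_0\to\widehat{S^+}$ is surjective and $p$ acts invertibly on its kernel. So at primes containing $p$, the algebras $C_0$ and $\widehat{S^+}$ have the same local cohomology. By Theorem \ref{theorem--Bhatt}(1), $C_0$ is big Cohen-Macaulay. The same argument applies to $B_0$.

It remains to check (1). If $P$ contains $p$, then $H^h_P((C_0)_P)=H^h_P((\widehat{S^+})_P)=H^h_P(S^+_P)$, and we conclude as in characteristic $p$. If $\QQ\subseteq S_P$, the map in (1) is the composite
\[H^h_P(S_P)\to H^h_P(F_P)\to H^h_P(F'_P).\]
The first arrow is injective because $F$ maps to $\cA(X)$ and $X$ is an alteration. The second is injective because $F'/F$ is weakly Cohen-Macaulay.
\end{proof}

\section{The main result}

\begin{theorem}
\label{theorem--main}
Let $R\to S$ be a local homomorphism, and let $V\subseteq\Spec S$ be one of the sets {\rm(a)--(d)} of Theorem \ref{theorem--intro main}. Then there is a Cohen-Macaulay square
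\[\xymatrix{
R \ar[r] \ar[d] & S \ar[d] \\
B \ar[r] & C
}\]
in which $B$ is polynomial at every point of the Cohen-Macaulay locus of $R$. At every point of $V$, the algebra $C$ is polynomial in cases {\rm(a)} and {\rm(b)}, and a polynomial retract in cases {\rm(c)} and {\rm(d)}. If $\n\in V$, one can take $C=S$.
\end{theorem}

The proof needs three lemmas. Hochster's modifications trivialize a relation on parameters, and they need not be flat even where the ring is Cohen-Macaulay. We trivialize Ext classes instead. Such a modification is a bundle of affine spaces away from the support of the module involved.

\begin{lemma}
\label{lemma--modification}
Let $V\subseteq\Spec S$ be stable under generization, and let $T\to D$ be a map of $S$-algebras with $D$ big Cohen-Macaulay. There is a commutative diagram of $S$-algebras
\[\xymatrix{
T \ar[r] \ar[d] & D \ar[d] \\
T' \ar[r] & D'
}\]
in which $D'$ is a polynomial ring over $D$, such that:
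\begin{enumerate}[\rm(1)]
\item for $P\notin V$, both $T'_P$ and $\cone(T'\to D')_P$ have depth at least $\hgt P$;
\item for $P\in V$, $T'_P$ is a polynomial ring over $T_P$, and $D'_P$ is a polynomial ring over $(D\otimes_TT')_P$.
\end{enumerate}
In particular $T\to D$ factors through $T'$. If $S_P$ is Cohen-Macaulay and $T$ is polynomial at $P$ for all $P\in V$, then $T'$ is a big Cohen-Macaulay algebra that is polynomial at all $P\in V$.
\end{lemma}
\begin{proof}
For each $\p\notin V$ let $L_\p^\bullet$ be the $S$-dual of a resolution of $S/\p$ by finite free modules, so that $L_\p^\bullet\otimes M$ computes $\Ext_S(S/\p,M)$. Fix $\p$ and write $L^\bullet=L^\bullet_\p$. Let $z\in L^i\otimes T$ be a cocycle whose image in $L^i\otimes D$ is a coboundary $dw$. Let $X$ and $Y$ be vectors of variables indexed by bases of $L^{i-1}$ and $L^{i-2}$. Define
\[T^\sharp=T[X]/(dX-z)\ \longrightarrow\ D^\sharp=D[Y],\qquad X\mapsto w+dY.\]

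Let $P\in V$. Then $\p\not\subseteq P$, so $L^\bullet\otimes S_P$ is split exact. Its module $N$ of cocycles of degree $i-1$ is free, and $d\colon L^{i-2}\otimes S_P\to N$ is a split surjection with free kernel. The equation $dX=z$ has a solution $x_0$ over $T_P$, and its solutions in any $T_P$-algebra $T''$ form the set $x_0+N\otimes T''$. Hence $T^\sharp_P$ is a polynomial ring over $T_P$. Over $D_P$, the map $Y\mapsto w+dY$ is, in suitable coordinates, a coordinate projection of affine spaces. Hence $D^\sharp_P$ is a polynomial ring over $(D\otimes_TT^\sharp)_P$.

Let $T_1\to D_1$ be the tensor product, over $T$ and over $D$ respectively, of the maps $T^\sharp\to D^\sharp$ for all such $(\p,i,z)$. Repeat with $T_1\to D_1$, and so on, and let $T'\to D'$ be the colimit of the $T_n\to D_n$. At $P\in V$, each step of the two towers $T_n$ and $D_n\otimes_{T_n}T'$ is a polynomial extension. This proves (2).

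By construction $\Ext^i_S(S/\p,T')\to\Ext^i_S(S/\p,D')$ is injective for all $i$ and all $\p\notin V$. Thus $\Ext^i_S(S/\p,T')$ is a submodule of $\Ext^i_S(S/\p,D')$, and $\Ext^i_S(S/\p,\cone(T'\to D'))$ is a quotient of it. Since $D'$ is weakly Cohen-Macaulay, (1) follows. Finally, setting the variables equal to zero gives $T'\to D'\to D$, so $\n T'\neq T'$. The last assertion now follows from (1) and (2).
\end{proof}

\begin{lemma}
\label{lemma--defect one}
Suppose $R\to S$ has defect at most one, and let $V$ be the alteration-rational locus of $S$. Then there is a Cohen-Macaulay square $B_1\to C$ with $C$ polynomial at all points of $V$.
\end{lemma}
\begin{proof}
Take $B_0\to C_0$ from Lemma \ref{lemma--first square}. Apply Lemma \ref{lemma--modification} to $S\to C_0$ and $V$, and call the result $C\to D'$. Then $C$ is big Cohen-Macaulay and is polynomial at all points of $V$.

We claim that $N=\cone(C\to D')$ is weakly Cohen-Macaulay over $S$. Outside $V$ this is Lemma \ref{lemma--modification}(1). Let $P\in V$. Since $S_P$ is Cohen-Macaulay, Lemma \ref{lemma--first square}(1) and the long exact sequence of local cohomology give $\depth\cone(S\to C_0)_P\geq\hgt P$. Consider the factorization
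\[C_P\to(C_0\otimes_SC)_P\to D'_P.\]
The cone of the first map is a direct sum of copies of $\cone(S\to C_0)_P$, because $C_P$ is free over $S_P$. The second map is injective and its cokernel is a free $(C_0)_P$-module, by Lemma \ref{lemma--modification}(2). Both cones have depth at least $\hgt P$, which proves the claim.

Choose a surjection of $B_0$-algebras from a polynomial ring $B_0[X]$ onto $D'$, and put
\[B_1=B_0[X]\times_{D'}C.\]
The exact sequence $0\to B_1\to B_0[X]\oplus C\to D'\to0$ gives an exact triangle
\[N[-1]\to B_1\to B_0[X]\xrightarrow{+1}.\]
By (\ref{equation--defect}), $N[-1]$ is weakly Cohen-Macaulay over $R$. So is $B_0[X]$, and hence so is $B_1$. Since $B_1$ maps to $C$, we have $\m B_1\neq B_1$.
\end{proof}

\begin{lemma}
\label{lemma--retract}
Let $\Lambda$ be a $\QQ$-algebra, and let $F$ be a dg algebra over $\Lambda$ such that $\cone(\Lambda\to F)$ is quasi-isomorphic to a bounded complex of free modules in degrees $\geq1$. If $F'$ is a discrete semifree extension of $F$, then $H^0(F')$ is a $\Lambda$-algebra retract of a polynomial ring over $\Lambda$.
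\end{lemma}
\begin{proof}
We first construct a quasi-isomorphism $F_\infty\to F$ with $F_\infty$ semifree over $\Lambda$. Starting from $F_0=\Lambda$, we define maps $\phi_n\colon F_n\to F$ such that $F_n$ is semifree over $\Lambda$ on variables of degrees $\geq1$, and $\cone(\phi_n)$ is quasi-isomorphic to a semifree complex $N_n$ in degrees $\geq1$.

Given $\phi_n$, represent this quasi-isomorphism by a chain map $N_n\to\cone(\phi_n)$. Its two components define a differential on $M_n=F_n\oplus N_n$, for which $F_n$ is a subcomplex with quotient $N_n$, and a quasi-isomorphism $M_n\to F$ extending $\phi_n$. Let $F_{n+1}$ be obtained from $F_n$ by adjoining the basis of $N_n$ as variables, with the differential of $M_n$. Let $\phi_{n+1}$ be the multiplicative extension of $M_n\to F$. Since the composite $M_n\subseteq F_{n+1}\to F$ is a quasi-isomorphism,
\[\cone(\phi_{n+1})\simeq(F_{n+1}/M_n)[1].\]
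The complex $F_{n+1}/M_n$ is semifree on a set of monomials, each of which has at least two factors and hence degree at least $2$. So the induction continues. The union $F_\infty=\bigcup F_n=\bigcup M_n$ maps quasi-isomorphically to $F$.

Next we transport the extension $F'=F[x_\alpha]$ to $F_\infty$, one variable at a time. Suppose we have a quasi-isomorphism $\psi\colon F_\infty[y_\beta\mid\beta<\alpha]\to F[x_\beta\mid\beta<\alpha]$. Choose a cocycle $z$ and an element $b$ with $\psi(z)=dx_\alpha+db$. Adjoin $y_\alpha$ with $dy_\alpha=z$ and send it to $x_\alpha+b$. Filtering by powers of the new variables shows that the extended map is a quasi-isomorphism. By transfinite induction we get a quasi-isomorphism $G\to F'$ with $G$ semifree over $\Lambda$. In particular $G$ is discrete, and $H:=H^0(G)\cong H^0(F')$ is a subring of $G^0$. The ring $G^0$ is the polynomial ring over $\Lambda$ on the variables of degree $0$.

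It remains to retract $G^0$ onto $H$. Let
\[G'=\{w\in G[u,du]\ \mid\ w|_{u=0}\in H\}.\]
The inclusions of $H$ in $G'$ and in $G$ are quasi-isomorphisms, so evaluation at $u=1$ is a surjective quasi-isomorphism $G'\to G$. Its kernel is acyclic and $G$ is semifree, so it has a section $\sigma$ as a map of dg algebras over $\Lambda$, constructed one variable at a time. For $a\in H$, the element $\sigma(a)$ is a cocycle of degree $0$ in $G[u,du]$, and is therefore independent of $u$. Thus $a\mapsto\sigma(a)|_{u=0}$ is a $\Lambda$-algebra map $G^0\to H$ that is the identity on $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem--main}]
Let $B_1$ be any big Cohen-Macaulay $R$-algebra. Apply Lemma \ref{lemma--modification} over $R$, to the map $R\to B_1$ and the Cohen-Macaulay locus. We get a big Cohen-Macaulay algebra $B$ that is polynomial on this locus and maps to $B_1$. So the condition on $B$ can be achieved in any Cohen-Macaulay square, without changing $C$.

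In case (a), do this for the square of Lemma \ref{lemma--first square}, obtaining $B\to C_0$. The algebra $S\otimes_RB$ is polynomial at every point of $V$. Lemma \ref{lemma--modification}, applied to $S\otimes_RB\to C_0$, gives the required $C$.

Case (b) is Lemma \ref{lemma--defect one}.

In cases (c) and (d) take $C=C_0$ from Lemma \ref{lemma--first square}. If $P\in V$, then $K$ has characteristic zero and $C_P=H^0(F'_P)$, where $F'_P$ is a discrete semifree extension of $F_P$. By Lemma \ref{lemma--graphs}(3) and Lemma \ref{lemma--retract}, $C$ is a polynomial retract at $P$.

Finally, if $\n\in V$, then $C$ maps to a polynomial ring over $S$, and hence to $S$, as an $S$-algebra. Composing with $B\to C$ gives a square with $C=S$. Here $S$ is Cohen-Macaulay because $\n\in V$.
\end{proof}

\begin{remark}
The locus on which $B$ is polynomial is as large as possible: if $B_\p$ is faithfully flat over $R_\p$, then $\depth R_\p=\depth B_\p\geq\hgt\p$. Note also that $B$ is a domain, since it is torsion-free over $R$ and polynomial at the generic point.
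\end{remark}

\section{Applications}

In \cite{HH95} and \cite{HM}, the vanishing of $\Tor_i^A(M,R)\to\Tor_i^A(M,S)$ is proved by mapping further to $\Tor_i^A(M,C)$. When $C=S$, it is explained by a factorization of the ring map itself.

\begin{theorem}
\label{theorem--Tor}
Let $A\to R\to S$ be local maps, where $A$ is regular and $R$ is a module-finite extension of $A$, and let $Q=\ker(R\to S)$. Suppose that either
\begin{enumerate}[\rm(1)]
\item $S$ is alteration-rational and has flat dimension at most one over $A$, or
\item $S$ is a regular $\QQ$-algebra and $R_Q$ satisfies $(S_2)$.
\end{enumerate}
Then there is a factorization of rings $R\to B\to S$ with $B$ faithfully flat over $A$. In particular $\Tor^A_i(M,R)\to\Tor^A_i(M,S)$ is zero for every $A$-module $M$ and every $i\geq1$.
\end{theorem}
\begin{proof}
We check that the defect of $R\to S$ is at most one in case (1). Let $P\in\Spec S$ and $\p=P\cap A$. Flat $A$-modules are weakly Cohen-Macaulay, so $H^i_\p(S)=0$ for $i<\hgt\p-1$. Thus $\p S$ has grade at least $\hgt\p-1$. Since $R$ is integral over $A$, we get $\hgt P\geq\hgt\p-1\geq\hgt(P\cap R)-1$.

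Theorem \ref{theorem--main}, in case (b) or (c), now gives $R\to B\to S$ with $B$ big Cohen-Macaulay over $R$, hence over $A$. A big Cohen-Macaulay algebra over a regular local ring is faithfully flat \cite[6.7]{HH92}.
\end{proof}

Case (1) includes $S=A/xA$ with $x$ a regular parameter, the case to which \cite{HM} reduces the vanishing conjecture. In equal characteristic, requiring the vanishing for all $A$ characterizes the derived splinters among the rings $S$ considered in \cite[Theorem 5.5]{Ma}. Case (1) shows that in flat dimension one it is enough for $S$ to be alteration-rational.

Recall that the {\it $(S_2)$-ification} $R'$ of $R$ is a module-finite birational extension that satisfies $(S_2)$ and agrees with $R$ outside a closed set of codimension at least two. It exists because $R$ has a canonical module \cite{HH94}.

\begin{corollary}
\label{corollary--S2}
If $S$ is a regular $\QQ$-algebra, then a local map $R\to S$ factors through a big Cohen-Macaulay $R$-algebra if and only if it extends to $R'$.
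\end{corollary}
\begin{proof}
Let $U\subseteq\Spec R$ be the open set over which $R=R'$. If $B$ is big Cohen-Macaulay, then $B=H^0(U_B,O)$, because the complement of $U$ has codimension at least two. So $R\to B$ extends to $R'\subseteq H^0(U,O)$. This proves necessity.

Conversely, suppose we have $R'\to S$, and let $\m'$ be the preimage of $\n$. By case (c) of Theorem \ref{theorem--main}, the map $R'_{\m'}\to S$ factors through a big Cohen-Macaulay $R'_{\m'}$-algebra $B$. The map $R\to R'_{\m'}$ has defect zero by the dimension formula. By (\ref{equation--defect}), $B$ is big Cohen-Macaulay over $R$.
\end{proof}

The condition can fail. For $R=\CC[[t^2]]+(x,y)\CC[[t,x,y]]$ we have $R'=\CC[[t,x,y]]$, and the surjection $R\to\CC[[t^2]]$ does not extend to $R'$.

\section{Sharpness of the hypotheses}

We first show that the locus in case (b) is optimal. The argument uses the Sancho de Salas sequence as in \cite[\S4]{HM} and \cite[Proposition 3.7]{MS}; see also \cite{Sch}.

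\begin{proposition}
\label{proposition--Rees}
Suppose $S_P$ is not alteration-rational. Then $S=R/Q$ for some $R$ and some height one prime $Q$ such that no Cohen-Macaulay square for $R\to S$ has $C_P$ faithfully flat over $S_P$.
\end{proposition}
\begin{proof}
If $S_P$ is not Cohen-Macaulay, then $C_P$ is never faithfully flat, and $R=S[t]_{(\n,t)}$ will do. Otherwise let $h=\hgt P$. There are an alteration $Y\to\Spec S$ and a nonzero $\eta\in H^h_P(S_P)$ that maps to zero in $H^h_P(\RG(Y,O_Y)_P)$. Let $T=S\oplus\bigoplus_{j>0}H^0(Y,O(j))$ with $O(1)$ very ample, let $R$ be its localization at $\n+T_{>0}$, and let $Q=T_{>0}R$. Then $Q$ has height one, and the preimage $\p\subseteq R$ of $P$ has height $h+1$. The exact triangle
\[[\RG_{T_{>0}}T]_0\to S\to\RG(Y,O_Y)\xrightarrow{+1}\]
shows that $\eta$ lifts to $H^h_\p(R_\p)$. In any Cohen-Macaulay square $H^h_\p(B_\p)=0$, so $\eta$ maps to zero in $H^h_P(C_P)$. Hence $C_P$ is not faithfully flat.
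\end{proof}

Next we show that the bound on the defect in (b) and the characteristic zero hypothesis in (c) and (d) are both needed. The obstruction is wild ramification.

\begin{proposition}
\label{proposition--wild}
Let $p$ be a prime and $h\geq2$. There is a complete normal local domain $R$ with an isolated singularity, and a prime $Q$ of height $h$ with $S=R/Q$ a DVR, such that $R\to S$ factors through no big Cohen-Macaulay $R$-algebra. Both rings can be taken of mixed characteristic $(0,p)$, or both of characteristic $p$.
\end{proposition}
\begin{proof}
Let $k$ be algebraically closed of characteristic $p$. In mixed characteristic, let $\xi$ be a primitive $p^2$-th root of unity, $\zeta=\xi^p$, $S'=W(k)[\xi]$ and $\sigma(\xi)=\zeta\xi$. In characteristic $p$, let $\xi=\zeta=1$, $S'=k[[x_0]]$ and $\sigma(x_0)=x_0/(1+x_0)$. In both cases $G=\langle\sigma\rangle$ has order $p$ and fixes $\zeta$, and $S'$ is totally ramified over the DVR $S=S'^G$. Extend $\sigma$ to $T=S'[[x_1,\dots,x_h]]$ by
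\[\sigma(x_j)=\frac{\zeta x_j}{1+x_j}.\]
It still has order $p$, as one sees from $\sigma(1/x_j)=\zeta^{-1}(1/x_j+1)$. Put $R=T^G$. The ring $T$ is finite over the power series ring over $S$ in the norms of the $x_j$, so $R$ is a complete normal local domain of dimension $h+1\geq3$. Setting $x_1=\dots=x_h=0$ gives an equivariant map $T\to S'$ and a surjection $R\to S$, whose kernel $Q$ has height $h$.

The ideal of $T$ generated by all $\sigma(t)-t$ contains a nonzero element of $S'$ and the elements $x_j(\zeta-1-x_j)$. So it is primary to the maximal ideal, and $\Spec T\to\Spec R$ is a $G$-torsor over the punctured spectrum $U$ of $R$. In particular $U$ is regular.

Let $\mathcal T$ be the finite \'etale $O_U$-algebra defined by $T$, and let $\mathcal T_i\subseteq\mathcal T$ be the kernel of $\prod_{0\leq j<i}(\sigma-\zeta^j)$, for $0\leq i\leq p$. \'Etale locally, $\mathcal T$ is the $G$-module $O_U[\sigma]/\prod_{0\leq j<p}(\sigma-\zeta^j)$. It follows that $\mathcal T_p=\mathcal T$, and that $\prod_{j<i}(\sigma-\zeta^j)$ identifies $\mathcal T_{i+1}/\mathcal T_i$ with $\ker(\sigma-\zeta^i)$. This kernel is $\xi^iO_U$, since $\xi$ is a unit. Thus $\mathcal T$ is an iterated extension of trivial line bundles.

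Suppose we had $R\to B\to S$ with $B$ big Cohen-Macaulay. Then $H^0(U_B,O)=B$ and $H^1(U_B,O)=H^2_\m(B)=0$. So the pullback of $\mathcal T$ to $U_B$ is a trivial bundle, and its ring of global sections $B'$ is a free $B$-algebra of rank $p$ that extends it. The discriminant of $B'$ is invertible on $U_B$, hence in $B$. Therefore $B'\otimes_BS$ is finite \'etale over $S$.

Let $K\subseteq K'$ be the fraction fields of $S\subseteq S'$. The point $\Spec K$ maps into $U_B$, so the generic fibre of $B'\otimes_BS$ is $T\otimes_RK$. This algebra has rank $p$ and surjects onto $K'$, so it equals $K'$. Thus $K'/K$ is unramified, a contradiction.
\end{proof}

Finally, (c) and (d) cannot be merged: if $R_Q$ is only assumed normal, then rational singularities are not enough. The obstruction comes from Mumford's theorem on zero-cycles and holomorphic $2$-forms.

\begin{proposition}
\label{proposition--Enriques}
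There is a surjection $R\to S$ of normal local domains essentially of finite type over $\CC$, with $S$ a three-dimensional rational singularity, that factors through no big Cohen-Macaulay $R$-algebra.
\end{proposition}
\begin{proof}
Let $J$ be a complex abelian surface, with $2$-form $\alpha\wedge\beta$ for a basis $\alpha,\beta$ of the holomorphic $1$-forms. Let $\Sigma'$ be its Kummer K3 surface, and let $\omega$ be the induced $2$-form on $\Sigma'$. There is an \'etale double cover $\Sigma'\to\Sigma$ of an Enriques surface \cite{Keu}. Let $c\in H^2(\Sigma',O)$ be the conjugate of $\omega$.

We claim that there is a smooth projective variety $X\to\Sigma$, with geometrically integral generic fibre, such that on $X'=X\times_\Sigma\Sigma'$ the pullback of $c$ is a sum of products of classes in $H^1(X',O)$.

Let $k\subseteq k'$ be the function fields of $\Sigma$ and $\Sigma'$. The generic point of $\Sigma'$ defines a closed point $\{a,-a\}$ of degree two on $J_{k'}$. By Bertini's theorem there is a smooth projective geometrically connected curve $\Gamma\subseteq J_{k'}$ through this point and through $0$. For $n\gg0$ the divisor $\Delta=[a]+[-a]+(n-2)[0]$ on $\Gamma$ is very ample. Let $\Xi\subseteq\Gamma^n$ be the variety of $n$-tuples of distinct points whose sum lies in $|\Delta|$. It is geometrically integral over $k'$, because the monodromy group of the hyperplane sections of a curve is the full symmetric group \cite[Chapter III, \S1]{ACGH}.

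Spread $\Xi$ out to a smooth complex variety over $\Sigma'$, with projections $\phi_1,\dots,\phi_n$ to $J$. At a general point lying over $\pm a$, the zero-cycles $\sum[\phi_i]$ and $[a]+[-a]+(n-2)[0]$ are rationally equivalent on $J$. By Mumford's theorem \cite{Mum}, pointwise rationally equivalent families of zero-cycles pull a holomorphic $2$-form back to the same form on the parameter space. Hence on $\Xi$
\[\sum_i\phi_i^*\alpha\wedge\phi_i^*\beta=2\omega.\]
Let $X\to\Sigma$ be a smooth projective model of the Weil restriction of $\Xi$ from $k'$ to $k$, which is geometrically integral. Then $X'$ maps rationally onto $\Xi$ over $\Sigma'$. The resulting rational maps $\phi_i\colon X'\dashrightarrow J$ are morphisms, and the displayed identity holds on $X'$. Complex conjugation proves the claim.

Let $L$ be ample on $\Sigma$, and let $S$ be the local ring at the vertex of $\bigoplus_{j\geq0}H^0(\Sigma,L^j)$. It is a rational singularity, since $H^i(\Sigma,L^j)=0$ for $i>0$ and $j\geq0$. Let $U\to\Sigma$ be its punctured spectrum and $U'=U\times_\Sigma\Sigma'$. For $i>0$ we have $H^i(U',O)=\bigoplus_{j\in\mathbb Z}H^i(\Sigma',L^j)$. So $H^1(U',O)=0$, while $c\neq0$ in $H^2(U',O)$.

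Extend $\mathbb P^3\times X\times_\Sigma U\to U$ to a normal integral projective $S$-scheme $\overline X$. Its generic fibre is geometrically integral, so $H^0(\overline X,O)=S$. Let $R$ be the section ring of a very ample line bundle on $\overline X$, localized at its homogeneous maximal ideal. Then $R$ is a normal $S$-algebra with a retraction $R\to S$, whose kernel $Q$ has height at least $4$.

Suppose we had $R\to B\to S$ with $B$ big Cohen-Macaulay. Put $W=\Spec B\times_SU'$ and $W^\circ=W\setminus V(Q)$. Since $U'$ is flat over $S$ and $H^i_Q(B)=0$ for $i\leq3$, the restriction $H^i(W,O)\to H^i(W^\circ,O)$ is bijective for $i\leq2$. There are maps $W^\circ\to\overline X\times_SU'\to X'$ over $\Sigma'$. By the claim, $c$ is a sum of products of degree one classes on $W^\circ$, and hence on $W$. But $B\to S$ gives a section of $W\to U'$. Pulling back along it and using $H^1(U',O)=0$, we get $c=0$ in $H^2(U',O)$, a contradiction.
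\end{proof}

\end{document}
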